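\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title[Contact exponent in the fractal-to-Euclidean crossover]
{On the contact exponent of a floating and a surface adsorbed
polymer chain in the fractal-to-Euclidean crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two mutually crossing self-avoiding walks on the
three-dimensional Sierpinski gasket with scale parameter $b$, one floating
in the bulk and the other adsorbed on a face. Their contact exponent
$\varphi_{32}$ is known numerically for $b\le40$, and its behaviour for
$b\to\infty$ has remained open. For every $b$ we prove that the
renormalization group eigenvalue which determines $\varphi_{32}$ lies between
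$2^{1/3}$ and $K(1+\ln^+G_b)$, where $K$ is an absolute constant and $G_b$ is
a one-chain partition function. Thus $\varphi_{32}$ is always positive and,
under the standard finite-size scaling hypothesis for one chain, it vanishes
as $1/\ln b$. With no scaling hypothesis, but provided that doubly crossed
tetrahedra are negligible, we prove that
$\liminf\varphi_{32}\le\max\{0,1-\frac74\liminf\nu_3\}$, where $\nu_3$ is the
end-to-end distance exponent of the floating chain. These results contradict
the codimension additivity formula for large $b$, and explain its departure
from the published Monte Carlo data.
\end{abstract}

\maketitle

\section{Introduction}

A linear polymer in a good solvent is commonly represented by a self-avoiding
walk (SAW) on a lattice. Two polymers that can be linked to each other are
then represented by two SAWs that may cross. When crossings are rewarded the
pair has a binding transition, at which the mean number $M$ of contacts grows
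with the length $N$ of the longer chain as
\begin{equation}
M\sim N^{\varphi}.
\end{equation}
The contact exponent $\varphi$ has been studied on Euclidean lattices
\cite{leoni}, and on finitely ramified fractals \cite{ks93,ks97,ds}, where the
renormalization group (RG) is exact.

\v Zivi\'c \cite{z07} treated the family of three-dimensional Sierpinski
gaskets (3D SG), labelled by an integer $b\ge2$, with one chain $P_3$ floating
in the bulk and the other chain $P_2$ confined to a face. He found the exact
contact exponent $\varphi_{32}=0.5428$ for $b=2$, and Monte Carlo RG (MCRG)
values that decrease to $0.2016$ at $b=40$. \v Zivi\'c,
Elezovi\'c-Had\v zi\'c and Milo\v sevi\'c \cite{zem} later added the exact
value $0.4973$ for $b=3$. We know of no result for $b>40$. The discussion of
that region in \cite{z07} rests on the phenomenological codimension additivity
(CA) formula
\begin{equation}\label{ca}
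\varphi_{32}^{CA}=1+\nu_3/\nu_2-\nu_3d_f ,
\end{equation}
in which $\nu_3$ and $\nu_2$ are the end-to-end distance exponents of the two
chains and $d_f$ is the fractal dimension of the lattice. It leaves three
possibilities. Depending on the limit of $\nu_3$, the exponent $\varphi_{32}$
could approach zero, stay positive, or become negative, and in the last case
the transition might turn first order. Finite-size scaling was proposed in
\cite{z07} as a way to decide, but the analyses of this kind known to us
concern two-dimensional gaskets \cite{dhar,ksd,ks97}.

In this paper we bound $\varphi_{32}$ from both sides for all $b$. The lower
bound rules out the third possibility. The upper bound reduces the problem to
a single chain, and we use it in two independent ways, with and without a
scaling hypothesis, to study the limit $b\to\infty$. In section~\ref{rg} we
set up the RG equations and derive the two basic estimates. In
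section~\ref{res} we state and prove the results, and compare them with the CA
formula and the MCRG data. Section~\ref{sum} is a summary. An estimate for
confined SAWs is proved in the appendix. Throughout, $K$ and $\kappa$ denote
positive constants that do not depend on $b$ and may change from line to line.

\section{Renormalization group approach}
\label{rg}

\subsection{Recursion relations}

Let $e_1,\dots,e_4$ be the unit vectors of $\mathbb{Z}^4$. The {\it sites} of
the 3D SG generator are the points $v$ whose coordinates are non-negative
integers with sum $b$. Its unit tetrahedra, or {\it cells}, are the points $c$
with non-negative coordinates of sum $b-1$, and the vertices of $c$ are the
sites $c+e_i$. The corners are $be_i$ and the adsorbing face is $v_4=0$. A
cell with $c_4=0$ is a {\it surface cell}; it has three base sites and the
apex $c+e_4$. A site of the face lies in at most three cells, all of them
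surface cells, and a corner lies in only one.

A {\it step} joins two vertices of a cell. A {\it strand} is a sequence of
steps from one corner to another which visits no site twice and has no two
consecutive steps in the same cell. A cell crossed by one step has weight $A$,
and a cell crossed by two has weight $B$. Let $Z_b(A,B)$ be the total weight of
the strands between two given corners, and $Y_b(A,B)$ that of the pairs of
disjoint strands with a given pairing of the four corners. The RG equations of
the floating chain are \cite{ezm,z07}
\begin{equation}\label{rg3}
A'=Z_b(A,B),\qquad B'=Y_b(A,B).
\end{equation}
The initial values satisfy $B=A^2$. Dropping the mutual avoidance of two
strands gives
\begin{equation}\label{yz}
Y_b\le Z_b^2\qquad\mbox{for }B\le A^2,
\end{equation}
so the flow stays in the region $B\le A^2$.

This region contains a fixed point $(A^*,B^*)$ with $B^*>0$. Indeed, for
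$\beta\in[0,1]$ the equation $Z_b(x,\beta x^2)=x$ has a unique positive root,
which is continuous in $\beta$. At this root $0<Y_b/x^2\le1$, and so
$Y_b/x^2=\beta$ for some $\beta>0$. Our results hold for any such fixed point.
There are at most $3\cdot9^{n-1}$ strands of $n$ steps, so
$A^b<Z_b\le27A^2/(1-9A)$, the second inequality for $A<1/9$. Hence
\begin{equation}\label{astar}
1/36\le A^*<1 .
\end{equation}
The Jacobian of (\ref{rg3}) at the fixed point is similar to the positive
$2\times2$ matrix of the mean numbers $\langle N_A\rangle$,
$\langle N_B\rangle$ of singly and doubly crossed cells in the one-strand and
two-strand ensembles. Its largest eigenvalue $\lambda_\nu$ gives
$\nu_3=\ln b/\ln\lambda_\nu$. Every strand crosses at least $b$ cells, and
therefore
\begin{equation}\label{lnu}
b\le\lambda_\nu\le b^3 .
\end{equation}

The chain $P_2$ is a strand within the face, with weight $C$ per cell and
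fixed point $C^*$. Up to symmetry, a cell {\it common} to both chains is of one
of six types \cite{z07}. In $A_1,\dots,A_4$ it is crossed once by $P_3$, and
in $B_1,B_2$ twice. At the tricritical fixed point $A_i^*=A^*C^*$ and
$B_i^*=B^*C^*$, so the two chains are independent. The linearized equations
for the six functions have a matrix similar to $m=(m_{ij})$, where $m_{ij}$ is
the mean number of common cells of type $j$ in a generator crossed according
to type $i$. If $\lambda_\varphi$ is the largest eigenvalue of $m$, then
\begin{equation}\label{phi}
\varphi_{32}=\ln\lambda_\varphi/\ln\lambda_\nu .
\end{equation}
We shall often use the fact that $mh\le\lambda h$, for a vector $h$ with
positive entries, implies $\lambda_\varphi\le\lambda$.

The data of \cite{z07} resolve no non-zero $B^*$ for $b\ge15$. By the {\it
one-parameter scheme} we mean the RG in which $B$ is set to zero and only
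$A'=Z_b(A,0)$ and the types $A_i$ are kept. Everything below applies to this
scheme too, with the terms involving $B$ omitted.

\subsection{Contacts generated at the corners}

\begin{lemma}\label{low}
For every $b\ge2$ we have $2^{1/3}\le\lambda_\varphi<\lambda_\nu$.
\end{lemma}

\proof Replace each common cell by an independent sample of the generator of
its type, and repeat. Then $m^r$ gives the mean numbers of common cells after
$r$ stages. A {\it mark} is a common cell together with a vertex at which both
chains enter or leave it. A cell carries at most two marks. Label the marked
vertex by 1 and the apex by 4. The state of the mark is $(\sigma,j,k)$, where
$\sigma\in\{A,B\}$ tells whether $P_3$ crosses the cell once or twice, and
$j\in\{2,3,4\}$ and $k\in\{2,3\}$ are the other ends of the crossings of $P_3$
and $P_2$ that start at 1.

When a marked cell is refined, both chains cross its corner cell at the marked
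vertex, and this cell inherits the mark. Along this line of descent
$(\sigma,j)$ is a Markov chain invariant under permutations of $\{2,3,4\}$,
and $k$ is an independent Markov chain invariant under the exchange of 2
and~3. By symmetrizing we obtain a stationary law in which $j$ and $k$ are
independent and uniform. Under it $j=k$ has probability $1/3$.

Whenever the new state has $j=k$, the corner cell carries a second mark, at
the vertex $j$, and we count this as a second descendant. The reflection that
exchanges 1 and $j$ preserves the face and the crossings of both chains, so
the two marks are equivalent. Distinct marks have distinct descendants. The
mean number of descendants after $r$ stages is therefore
$\langle2^{J_r}\rangle$, where $J_r$ is the number of stages at which the
Markov chain has $j=k$. In the stationary law Jensen's inequality gives
$\langle2^{J_r}\rangle\ge2^{r/3}$. So some row sum of $m^r$ is at least
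$2^{r/3}/2$, and $\lambda_\varphi\ge2^{1/3}$.

For the other inequality let $(h_A,h_B)$ be the positive eigenvector of the
one-chain matrix, and assign $h_A$ to the types $A_i$ and $h_B$ to the types
$B_i$. With positive probability $P_3$ crosses a cell that is not a surface
cell, so $mh<\lambda_\nu h$ in every component. \qed

\subsection{Surface contacts and the addition of a layer}

Next we show that a chain which often touches the face gains much weight when
the face is moved back by one layer. The idea of pushing contacts into a new
layer is due to Hammersley, Torrie and Whittington \cite{htw}, and the result
is a one-sided lattice analogue of the density--force relation for polymers at
a wall \cite{eis}. For a configuration $\omega$ of $P_3$, let $S$ be the
number of surface cells that it crosses, $S_B$ the number that it crosses
twice, and ${\rm wt}(\omega)$ its weight.

\begin{lemma}\label{layer}
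Let $0<A\le1$ and $0\le B\le A^2$. Let $W_b=\sum_\omega{\rm wt}(\omega)$ stand
for $Z_b$ or $Y_b$, with any choice of corners. Then
\begin{equation}\label{push}
W_{b+1}\ge A^3\sum_\omega{\rm wt}(\omega)
\max\left\{(1+A^2)^{S/42},\,(1+A^3/B)^{S_B/6}\right\}.
\end{equation}
\end{lemma}

\proof Call a pair $\{v,v'\}$ of base sites of a surface cell a {\it port} if
either
\begin{itemize}
\item[(I)] $vv'$ is a step, or
\item[(II)] a step joins $v$ to the apex of the cell, and $v'$ is not visited.
\end{itemize}
If two base sites are ends of steps in a cell, that cell has a port of
type~I. In particular, every doubly crossed surface cell has one.

We first show that there are at least $S/7$ ports. Let $c$ be a crossed
surface cell with no port. It is crossed once, from the apex to, say, $c+e_1$,
and each of $c+e_2$ and $c+e_3$ is visited through its two other cells. So
$c+e_2$ is the end of a step in $c'=c+e_2-e_1$, and $c+e_3$ is the end of a
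step in $c''=c+e_3-e_1$. These two cells share the site $c+e_2+e_3-e_1$, which
is not a corner. If this site is not visited, then $c'$ has a port. If it is
visited, it is the end of steps in two of its at most three cells, hence in
$c'$ or $c''$, and that cell has a port. Thus each crossed surface cell has a
port or touches a cell that has one. A surface cell touches at most six
others, which proves the claim.

Now allow the fourth coordinate of sites and cells to equal $-1$. This turns
the generator into that of size $b+1$, with a new cell $v-e_4$ under each site
$v$ of the face. To {\it open} the port $v=c+e_i$, $v'=c+e_j$ we use the
two-step detour from $v$ to $v'$ through the cell $v-e_4$, the site
$c+e_i+e_j-e_4$ and the cell $v'-e_4$. For type I the detour replaces the step
$vv'$. For type II we replace the step from the apex to $v$ by the step from
the apex to $v'$, followed by the detour. The weight is multiplied by $f=A$
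for type I in a singly crossed cell, by $f=A^3/B$ in a doubly crossed cell,
and by $f=A^2$ for type II. In all cases $f\ge A^2$.

Disjoint ports belong to different cells and their detours use different new
cells. They also use different new sites, since a new site lies under only
three sites of the face. Hence any set of disjoint ports can be opened at
once. Afterwards we extend each end $be_i$, $i\le3$, by one step through the
cell $be_i-e_4$ to the new corner. If an opened port contains this end, two
consecutive steps lie in that cell, and we merge them into one. The extensions
multiply the weight by at least $A^3$.

The result determines $\omega$ and the opened ports. The ports are identified
by the new sites visited, other than the corners, and by the two cells used at
each of them. To recover $\omega$ we undo the extensions, replace each detour
by the step $vv'$, and merge any two consecutive steps that lie in one cell.

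The pairs of base sites are the edges of a triangular lattice, which can be
split into six classes of mutually disjoint edges. For each class, summing
over the subsets of its ports gives
$W_{b+1}\ge A^3\sum_\omega{\rm wt}(\omega)\prod(1+f)$, the product being over
the ports in that class. We average the six inequalities. The inequality of
arithmetic and geometric means then bounds the average of the products from
below by $\prod(1+f)^{1/6}$, taken over all ports, and (\ref{push}) follows.
\qed

\section{Results and discussion}
\label{res}

\subsection{Bounds for all members of the family}

Insert the fixed point of the fractal $b$ into the recursion relation of the
fractal $b+1$, and define
\begin{equation}
G_b=Z_{b+1}(A^*,B^*).
\end{equation}
This quantity involves the floating chain only. We write
$\ln^+G=\max\{0,\ln G\}$.

\begin{theorem}\label{t1}
There is an absolute constant $K$ such that, for every $b\ge2$,
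\begin{equation}\label{main}
2^{1/3}\le\lambda_\varphi\le K(1+\ln^+G_b).
\end{equation}
Moreover $\nu_3\ln2/(3\ln b)\le\varphi_{32}<1$.
\end{theorem}

\proof In view of lemma~\ref{low}, only the upper bound in (\ref{main})
remains. Put $\Gamma=1+\ln^+G_b$ and $\ell=\ln(1+A^{*3}/B^*)$. By
(\ref{astar}), $\ell\ge\ln(37/36)$ and $\ln(1/B^*)\le\ell+K$.
Lemma~\ref{layer} and Jensen's inequality give, at the fixed point,
\[
\langle S\rangle+\ell\langle S_B\rangle\le K\ln\frac{W_{b+1}}{A^{*3}W_b}.
\]
In the one-strand ensemble $W_b=A^*$ and $W_{b+1}=G_b$, so the right-hand side
is at most $K\Gamma$. In the two-strand ensemble $W_b=B^*$ and, by (\ref{yz}),
$W_{b+1}\le G_b^2$, so it is at most $K\Gamma\ell$. Let $h$ equal 1 on the
types $A_i$ and $\ell$ on the types $B_i$. All common cells are surface cells,
and therefore $mh\le K\Gamma h$. \qed

The exponent thus never vanishes, never changes sign, and never reaches the
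value 1 of a first-order transition. The third possibility of the introduction
does not occur, whatever the behaviour of $\nu_3$.

\subsection{The crossover region under finite-size scaling}

Dhar's analysis of two-dimensional gaskets \cite{dhar} starts from a
finite-size scaling form for the corner-to-corner generating function. Its
three-dimensional version is the following hypothesis.

\medskip\noindent
(S) {\it In the near-critical region, which contains $(A^*,B^*)$ for large $b$,
\begin{equation}\label{fss}
Z_b(A,B)\asymp b^{-a}\exp\Psi(b/\xi).
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants, $a>0$,
and $\xi=\xi(A,B)$ is the correlation length on the dense side of the critical
line. The scaling function satisfies $\Psi'(y)=O(1+y^2)$, and $\Psi(y)/y^3$
has a positive limit as $y\to\infty$.}
\medskip

The last condition says that the free energy of the dense phase is extensive.
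No value of a bulk or surface exponent is assumed, and nothing is assumed about
$P_2$.

\begin{theorem}\label{t2}
Under (S) the eigenvalue $\lambda_\varphi$ is bounded, and for all $b\ge2$
\begin{equation}\label{law}
\frac{\ln2}{9\ln b}\le\varphi_{32}\le\frac{K}{\ln b}.
\end{equation}
\end{theorem}

\proof Put $y=b/\xi(A^*,B^*)$. The equation $Z_b=A^*$ and (\ref{astar}) give
$\Psi(y)=a\ln b+O(1)$, so $y^3=O(\ln b)$. Passing to $b+1$ at the same weights
changes $y$ by $y/b$, and hence $\Psi$ by $O(\ln b/b)$. Thus $G_b$ is bounded.
Now use (\ref{main}), (\ref{phi}) and (\ref{lnu}). \qed

Much less than (S) is needed for the limit alone. By theorem~\ref{t1},
$\varphi_{32}\to0$ as soon as $\ln^+G_b\le b^{o(1)}$.

\subsection{The crossover region without a scaling hypothesis}

Hypothesis (S) is standard but unproved. We now replace it by a condition which
says that doubly crossed cells are rare.

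\medskip\noindent
(N) {\it At the fixed point $\langle N_B\rangle=O(b^{-2})$, in both the
one-strand and the two-strand ensemble.}
\medskip

This holds identically in the one-parameter scheme, for which the next theorem
is therefore unconditional. For the full equations (\ref{rg3}) it is an
assumption, suggested by the fall of $B^*$ from $0.05$ at $b=2$ to about
$10^{-4}$ at $b=12$ \cite{ezm,z07}.

\begin{theorem}\label{t3}
Assume (N), and let $\underline\nu=\liminf_{b\to\infty}\nu_3$. Then
\begin{equation}\label{ineq}
\liminf_{b\to\infty}\varphi_{32}\le
\max\left\{0,\,1-\frac74\,\underline\nu\right\}.
\end{equation}
If $\underline\nu>4/7$, then (\ref{law}) holds for infinitely many $b$.
\end{theorem}

The idea is that every fractal with a large $\lambda_\varphi$ forces the fixed
point to move, while the total distance that it can move is small. For the
latter fact, note that the sites and cells, joined by incidence, form a piece
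of the diamond lattice. A strand with no doubly crossed cell is a SAW on that
lattice with two edges per step. Let $z_c$ be the reciprocal of its connective
constant, and put $x_c=z_c^2$. The following lemma is proved in the appendix.

\begin{lemma}\label{conf}
There is a constant $K$ such that, for infinitely many $b$,
\[
Z_b\left(x_c\exp(Kb^{-3/4}\ln^2b),\,0\right)>1 .
\]
\end{lemma}

\noindent{\it Proof of theorem~\ref{t3}.} Write $x_b$ for the value of $A^*$
on the fractal $b$. Let $\langle\cdot\rangle_0$ denote the average in the
one-strand ensemble conditioned on $N_B=0$, which is the ensemble with weights
$(x_b,0)$. By (N), this event has probability at least $1/2$ for large $b$.
Hence
\begin{equation}\label{cond}
1/72\le Z_b(x_b,0)<1,\qquad\langle N_A\rangle_0\le2\lambda_\nu ,
\end{equation}
where we used that $\lambda_\nu$ is at least the diagonal entry
$\langle N_A\rangle$.

Let $s_b$ be the maximum of $\langle S\rangle_0$ over the pairs of corners. As
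$S\le b^2$, condition (N) gives $\langle S\rangle\le s_b+K$ in the one-strand
ensemble. Take $h$ equal to 1 on the types $A_i$ and to $b^2$ on the types
$B_i$. By (N) again, $(mh)_i\le s_b+K$ in the first four rows and
$(mh)_i\le Kb^2$ in the last two. Therefore
\begin{equation}\label{ls}
\lambda_\varphi\le s_b+K .
\end{equation}

Lemma~\ref{layer}, with $A=x_{b+1}$ and $B=0$, gives
\[
1>Z_{b+1}(x_{b+1},0)\ge x_{b+1}^3\,Z_b(x_b,0)
\left\langle(x_{b+1}/x_b)^{N_A}(1+x_{b+1}^2)^{S/42}\right\rangle_0 .
\]
By Jensen's inequality, (\ref{astar}) and (\ref{cond}),
\[
\langle N_A\rangle_0\ln(x_b/x_{b+1})\ge\kappa s_b-K .
\]
With (\ref{cond}) and (\ref{ls}), this yields a constant $\lambda_0$ such that,
for large $b$,
\begin{equation}\label{move}
\lambda_\varphi\ge\lambda_0\quad\Longrightarrow\quad
\ln(x_b/x_{b+1})\ge\kappa\lambda_\varphi/\lambda_\nu .
\end{equation}

Suppose that, for some $\phi\in[0,1)$,
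\begin{equation}\label{supp}
\lambda_\varphi\ge\lambda_0\lambda_\nu^{\phi}\qquad\mbox{for all large }b .
\end{equation}
Fix $0<\nu<\underline\nu$ and put $\gamma=(1-\phi)/\nu$. Then
$\lambda_\nu\le b^{1/\nu}$ for large $b$, and (\ref{move}) gives
$\ln(x_b/x_{b+1})\ge\kappa b^{-\gamma}$. So $x_b$ eventually decreases. Its
limit is at least $x_c$, because for $x<x_c$ the function $Z_b(x,0)$ is bounded
by the tail of a convergent series and tends to zero, which would contradict
(\ref{cond}). Summation gives
\[
\ln(x_L/x_c)\ge\kappa\sum_{b\ge L}b^{-\gamma}\qquad\mbox{for all large }L .
\]
By lemma~\ref{conf} and (\ref{cond}), the left-hand side is at most
$KL^{-3/4}\ln^2L$ for infinitely many $L$. This forces $\gamma\ge7/4$. Letting
$\nu\to\underline\nu$, we conclude that (\ref{supp}) implies
$\phi\le1-\frac74\underline\nu$.

Since $\lambda_\nu\to\infty$, (\ref{supp}) holds whenever
$0<\phi<\liminf\varphi_{32}$, and (\ref{ineq}) follows. If
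$\underline\nu>4/7$, then (\ref{supp}) fails for $\phi=0$. Thus
$\lambda_\varphi<\lambda_0$ for infinitely many $b$, which gives (\ref{law})
for those $b$. \qed

\subsection{Comparison with the CA formula and the MCRG data}

The threshold $4/7=0.5714\ldots$ lies below the Euclidean exponent
$\nu_3^E=0.5876$ \cite{cd}, and below all the values of $\nu_3$ listed in
\cite{z07}. Assume (N), and suppose, as in \cite{z07}, that $\nu_3$ and
$\varphi_{32}$ have limits. By theorem~\ref{t3} the limit of $\varphi_{32}$ is
then zero whenever the limit $\nu$ of $\nu_3$ is at least $4/7$. This includes
the Euclidean value, but does not require it.

With $\nu_2\to3/4$ \cite{dhar}, formula (\ref{ca}) tends to $1-\frac53\nu$. For
$\nu>3/5$ this is negative, which theorem~\ref{t1} excludes. For $\nu<3/5$ it
exceeds the right-hand side of (\ref{ineq}). The CA formula therefore gives the
wrong limit unless $\nu$ is exactly $3/5$. At $\nu=\nu_3^E$ it gives $0.021$,
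and the closeness of this number to zero is accidental. The formula treats
$P_3$ as if it visited the face with its bulk density, whereas
lemma~\ref{layer} expresses the entropic repulsion of the chain by the face.

\begin{table}
\caption{\label{tab}The eigenvalue $\lambda_\varphi=b^{\varphi_{32}/\nu_3}$,
obtained by converting the exponents in tables 1 and 2 of \cite{z07}.}
\begin{indented}
\item[]\begin{tabular}{@{}llllllllll}
\br
$b$ & 2 & 5 & 10 & 15 & 20 & 25 & 30 & 35 & 40\\
\mr
MCRG & 1.7 & 3.1 & 4.1 & 4.4 & 4.5 & 4.4 & 4.5 & 3.8 & 3.6\\
CA & 1.7 & 2.8 & 4.1 & 4.9 & 5.6 & 6.3 & 6.7 & 7.3 & 7.6\\
\br
\end{tabular}
\end{indented}
\end{table}

The difference is already visible in the published data when they are
expressed through $\lambda_\varphi$ (table~\ref{tab}). The MCRG eigenvalue
stops growing near $4.5$, in accordance with theorem~\ref{t2}, while the CA
eigenvalue keeps increasing. This accounts for the widening gap between the two
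exponents that was reported for $b>10$. Our constant $K$ is too large to give a
useful numerical upper bound in this range.

\section{Summary}
\label{sum}

We have studied analytically the contact exponent $\varphi_{32}$ of a floating
and an adsorbed chain on the whole 3D SG family, for which it was previously
known only up to $b=40$. With no additional hypothesis, we have proved that
$0<\varphi_{32}<1$, that the contact eigenvalue is at least $2^{1/3}$, and that
it is bounded above through the one-chain quantity $G_b$.

The statements on $b\to\infty$ are conditional, in two independent ways. Under
finite-size scaling for one chain, $\varphi_{32}$ is of order $1/\ln b$. If
instead doubly crossed cells are negligible, as they are by construction in the
one-parameter scheme, the inequality (\ref{ineq}) holds, and the same order is
attained along a subsequence whenever $\liminf\nu_3>4/7$. We have not proved
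(S) or (N) for the full RG equations, nor that $\varphi_{32}$ is monotonic in
$b$. It would also be of interest to know whether $\lambda_\varphi$ converges,
since its limit would fix the coefficient of $1/\ln b$.

\appendix
\section*{Appendix. Proof of lemma~\ref{conf}}

Steps 1 and 2 adapt to the diamond lattice the classical arguments of
Hammersley and Welsh \cite{hw}, Kesten \cite{kesten} and Hammersley \cite{ham};
see also \cite{ms}. Filling a volume with joined polygons is an idea of
Duminil-Copin, Kozma and Yadin \cite{dky}, which we need in a quantitative
form.

Put $d_1=(-1,-1,-1)$, $d_2=(-1,1,1)$, $d_3=(1,-1,1)$ and $d_4=(1,1,-1)$. Place
a site $v$ at $\sum v_id_i$ and a cell $c$ at $\sum c_id_i$. The generator
becomes the part of the diamond lattice in the tetrahedron with corners $bd_i$.
The edges are $d_i$ at a cell and $-d_i$ at a site. The reflection of one
coordinate maps $\{d_i\}$ onto $\{-d_i\}$. Followed by a translation, it
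therefore gives a lattice symmetry that takes any given vertex to any given
vertex of the other sublattice. Walks and polygons are counted up to lattice
translation, with weight $z$ per edge.

\medskip\noindent{\it Step 1: bridges.}
Define the height of a point $p$ as $d_4\cdot p$. Every edge changes it by a
non-zero integer. A {\it bridge} is a SAW with at least one edge whose first
vertex has minimal height and whose last vertex has maximal height. Its span is
the difference of these heights. Let $q_n$ be the number of $n$-edge bridges,
and $Q_T(z)$ the weight of the bridges of span $T$.

Cut any SAW into two halves at a lowest vertex. Starting from that vertex, cut
each half at its last highest vertex, then at the last lowest vertex of the
remainder, and so on. After reversing the descending pieces we obtain bridges
with spans $T_1\ge T_2>T_3>\cdots$. The spans in odd positions are distinct,
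and so are those in even positions. If $c_n$ is the number of $n$-edge SAWs
from a given vertex, it follows that
\[
\sum_nc_nz^n\le\prod_{T\ge1}(1+Q_T(z))^4\le\exp\Bigl(4\sum_nq_nz^n\Bigr).
\]
Submultiplicativity gives $c_nz_c^n\ge1$, so $\sum q_nz_c^n=\infty$. Hence
$q_nz_c^n\ge n^{-2}$ for infinitely many $n$. Fix a large $n$ of this kind.

Append one or two ascending edges to each $n$-edge bridge, so that its length
$n'$ is even. Keep the most frequent combination of starting sublattice and
end-to-end vector $\rho$. This gives a family $\mathcal{F}$ with
$|\mathcal{F}|z_c^{n'}\ge\kappa n^{-5}$. The last vertex of each member is
strictly the highest, so any concatenation of members is self-avoiding.

\medskip\noindent{\it Step 2: polygons.}
Fix a non-zero vector $g\perp\rho$. Take two members of $\mathcal{F}$ and
repeat each periodically. From the first, cut $n'$ edges starting at a vertex
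$u$ that maximizes $g\cdot p$. From the second, cut $n'$ edges starting at a
vertex that minimizes $g\cdot p$. Both pieces have end-to-end vector $\rho$.

Every vertex has an edge along which $g\cdot p$ strictly increases. Follow one
or two such edges from $u$, so as to reach the sublattice on which the second
piece starts, and attach that piece there. The same short path, translated by
$\rho$, closes a self-avoiding polygon of length $2n'+2$ or $2n'+4$. The pair
is recovered from the polygon by specifying $u$, an orientation and two cyclic
shifts, so each polygon arises $O(n^3)$ times. From now on let
\[
z=z_c\exp(n^{-1}\ln^2n).
\]
Then $|\mathcal{F}|z^{n'}\ge1$, and the polygons just built have total weight
$V_0\ge\kappa n^{-13}\exp(2\ln^2n)$.

\medskip\noindent{\it Step 3: doubling.}
Given a polygon, let $u$ be its lexicographically largest vertex. Both edges at
$u$ that lower the first coordinate belong to the polygon. Put $t=u+(0,2,2)$ if
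$u$ is a cell and $t=u+(0,2,-2)$ if it is a site. Then $t$ is not on the
polygon, and it is adjacent to one of the two neighbours of $u$ on the polygon.
Redirecting that neighbour's edge from $u$ to $t$ {\it opens} the polygon into
a walk whose ends $u$ and $t$ both have maximal first coordinate.

Consider a family of polygons of weight $V$ whose bounding boxes have sides at
most $n^2$. Classify them by the sublattice of $u$ and the position of the box
relative to $u$. There are $O(n^{10})$ classes, and we keep the heaviest. Open
two of its members and place them with the same ends $u,t$. Let $\delta$ be an
edge at $u$ with first coordinate $+1$. To the second member apply the lattice
symmetry that reflects the first coordinate and takes $u$ to $u+\delta$. It
takes $t$ to $t+\delta$. Adding the two edges $\delta$ at $u$ and $t$ produces a
polygon, from which the pair is recovered by cutting at the middle plane.

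For large $n$ the new family has weight $V'$ with $\ln V'\ge2\ln V-21\ln n$.
The first side of the box changes from $l$ to $2l+1$, and the other two grow by
at most 3. We repeat this along the three axes in turn, for $j$ full cycles,
where $n^{1/3}\le2^j<2n^{1/3}$. A cycle replaces each side $l$ by at most
$2l+13$, so all sides remain $O(n^{4/3})$. The final weight $V_*$ satisfies
\[
\ln V_*\ge8^j(\ln V_0-21\ln n)\ge n\ln^2n .
\]

\medskip\noindent{\it Step 4: reaching the corners.}
Take $b=\lceil K_1n^{4/3}\rceil$ with a large constant $K_1$. Open the final
polygons, keep those with $u$ on the sublattice that carries more weight, and
place $u$ at a fixed vertex within a bounded distance of the origin. These
walks lie inside the tetrahedron, and their first coordinate never exceeds that
of $u$. We shall join them to the corners $bd_3$ and $bd_4$, which are on the
other side of this plane.

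Let $R$ be the rotation that permutes $d_1,d_2,d_3$ cyclically. A concatenation
of members of $\mathcal{F}$, $R\mathcal{F}$ and $R^2\mathcal{F}$ advances by
$\rho+R\rho+R^2\rho$, which is a positive multiple of $d_4$. Start at a vertex
of the axis through $bd_4$, on the appropriate sublattice and at distance
$100n+O(1)$ from the origin. Concatenate such triples until the distance to the
corner is between $100n$ and $200n$. The resulting rows are self-avoiding and
have total weight at least 1. They stay within distance $6n$ of the axis, and
between the two planes perpendicular to it through their ends. In particular
they lie in the tetrahedron and avoid the opened polygons. By symmetry there are
similar rows along the axis through $bd_3$, disjoint from the former.

Finally, fix four disjoint connecting paths of $O(n)$ edges. Two of them run
from $u$ and $t$ to the inner ends of the rows, through the empty half-ball
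about the origin. The other two run from the outer ends to the corners, with
increasing height along the respective axis. We obtain SAWs from $bd_3$ to
$bd_4$, each of which determines its parts. Thus, for large $n$,
\[
Z_b(z^2,0)\ge\frac12\,z^{O(n)}\exp(n\ln^2n)>1 .
\]
Since $z^2=x_c\exp(2n^{-1}\ln^2n)\le x_c\exp(Kb^{-3/4}\ln^2b)$, the lemma
follows. \qed

\end{document}
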